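\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathcal A}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Di}{\mathcal D}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ki}{\mathcal K}
\newcommand{\Pii}{\mathcal P}
\newcommand{\Ui}{\mathcal U}
\newcommand{\Vi}{\mathcal V}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\indi}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
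\newcommand{\dn}{{\downarrow}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Construction of $\Ci$-Markov processes\\ and existence of their transition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balan\c{c}a constructed a set-indexed $\Ci$-Markov process from any system of kernels that satisfies a Chapman--Kolmogorov equation identically. We replace this hypothesis by a necessary and sufficient one, on an arbitrary semilattice. On $\R^N_+$, we show that it is enough to prescribe the kernels of boxes. We then turn to the converse problem, whose one-parameter solution is Kuznetsov's theorem that every Markov process in a Borel space has a transition function. We extend that theorem to processes with positive densities on $\R^N_+$ and on products of real trees. Without densities it fails for every $N\geq2$, even in a much weaker form. There is a two-parameter $\ast$-Markov process with continuous paths such that, whatever versions of its kernels are chosen, for almost every initial value $x$ no process started at $x$ has these kernels.
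\end{abstract}

\section{Introduction}

A real-parameter Markov process can be defined by conditional independence or by a transition function. The two definitions agree. Kolmogorov's construction gives one implication, and Kuznetsov \cite{K80} proved the other: on a standard Borel space, the conditional laws of a Markov process have versions which satisfy the Chapman--Kolmogorov equation at every state.

For two parameters, the corresponding objects are the $\ast$-Markov processes of Cairoli \cite{Cai} and their transition functions, see \cite{KLM,ZZ}. In the set-indexed framework of Ivanoff and Merzbach \cite{IM}, a construction theorem was obtained by Balan and Ivanoff \cite{BI} for set-Markov processes. Balan\c{c}a \cite{B} then introduced the $\Ci$-Markov property, which was used in \cite{BH} to characterize a set-indexed Ornstein--Uhlenbeck process. The main result of \cite{B} (Theorems 2.1 and 2.2 there) is that an initial law and a \emph{$\Ci$-transition system} determine the law of a $\Ci$-Markov process, and that any such pair is realized. Proposition 2.4 of \cite{B} asserts that every $\Ci$-Markov process has a $\Ci$-transition system. However, its proof gives the Chapman--Kolmogorov equation almost surely, whereas the definition requires it everywhere. We know of no extension of Kuznetsov's theorem that would close this gap. His results on random fields \cite{K84} concern conditional laws given an increasing family of $\sigma$-fields, and not kernels depending on finitely many values of the field.

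The purpose of this article is to find the exact correspondence between $\Ci$-Markov processes and kernels. Only the order of the index set matters, so we use the following notation. Let $L$ be a meet-semilattice with least element $0$, and let $E$ be a nonempty standard Borel space. We write $\dn s=\{u:u\leq s\}$, $\up s=\{u:u\geq s\}$ and $X_F=(X_u)_{u\in F}$.

An \emph{increment} is a pair $C=(t;a)$, where $t\in L$ is the \emph{top} of $C$ and $a$ is a finite nonempty set of points $b<t$. Two such sets $a$ with the same maximal elements define the same increment. We put
\[
 B_C=\bigcup_{b\in a}\dn b,\qquad H_C=\{u\in L:u\wedge t\in B_C\},\qquad \Gi_C=\sigma(X_u;\,u\in H_C).
\]
Let $\gen C$ be the semilattice generated by the maximal elements of $a$. For each $C$, a nonempty \emph{frontier} $\Ai_C\subseteq\gen C$ is fixed once and for all. The theorems of Section~\ref{sec:gen} hold for any choice of frontiers.

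\begin{definition}[\textbf{$\Ci$-Markov property}]
A \emph{system} $\Pii=(P_C)$ assigns to each increment a Borel probability kernel $P_C$ from $E^{\Ai_C}$ to $E$. It \emph{governs} a process $(X_u)_{u\in L}$ if, for every $C=(t;a)$ and every Borel set $\Gamma$,
\begin{equation}\label{eq:markov}
 \PP(X_t\in\Gamma\mid\Gi_C)=P_C(X_{\Ai_C};\Gamma)\quad\text{a.s.}
\end{equation}
A process is \emph{$\Ci$-Markov} if some system governs it.
\end{definition}

Suppose that $L$ is an indexing collection in the sense of \cite{B}. Increments are then the nonempty sets $A\setminus B$, with $B=\bigcup_iA_i$, and by the Shape hypothesis $\Gi_C$ is the strong history of the natural filtration. With $\Ai_C=\{U\in\gen C:U\nsubseteq B^\circ\}$ we recover the definition of \cite{B}.

The Chapman--Kolmogorov equation can be imposed in three ways. A \emph{transition system} satisfies it everywhere, as in \cite{B}. A \emph{transition family} satisfies it almost surely from every starting point and state. A system \emph{consistent} with $\nu$ satisfies it almost surely from the initial law $\nu$. The first two notions coincide for one parameter.

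Theorem~\ref{th:construct} states that consistency is necessary and sufficient for the construction. Theorem~\ref{th:regular} gives the converse on a class of index sets containing $\R^N_+$: a $\Ci$-Markov process with densities has a transition family, and one with positive densities has a transition system. No regularity in the parameter is assumed.

Section~\ref{sec:multi} deals with $\R^N_+$. By Theorem~\ref{th:box}, a transition system can be constructed from the kernels of boxes, subject only to cuts by hyperplanes. Theorem~\ref{th:fail} shows that for $N\geq2$ the converse is false without hypotheses. Transition systems may fail to exist for two-valued processes, so Proposition 2.4 of \cite{B} cannot be read literally, and Theorem~\ref{th:construct} constructs strictly more processes than \cite{B}. More substantially, transition families may fail to exist for processes with continuous paths.

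\section{$\Ci$-Markov processes on a semilattice}\label{sec:gen}

We write $P_C(x;\cdot)$ for any configuration $x$ whose coordinates include those in $\Ai_C$. A \emph{finite semilattice} is a finite nonempty set $F\subseteq L$ closed under $\wedge$. The \emph{cell} of $w\in F\setminus\{\min F\}$ is the increment
\[
 C_F(w)=(w;\{u\in F:u<w\}).
\]
Its frontier lies in $F$, and $H_{C_F(w)}$ contains every $u\in F$ with $u\ngeq w$. If $0\in F$ and $\nu$ is a probability measure on $E$, we set
\begin{equation}\label{eq:mu}
 \mu_F(\dd x)=\nu(\dd x_0)\prod_{w\in F\setminus\{0\}}P_{C_F(w)}(x;\dd x_w).
\end{equation}
By Fubini's theorem, such a product can be computed in any order in which each variable is drawn before it is used. In particular, $\mu_F$ projects onto $\mu_D$ when $D$ is a lower set of $F$. Moreover, under $\mu_F$ the law of $x_w$ given $(x_u)_{u\ngeq w}$ is $P_{C_F(w)}(x;\cdot)$.

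\subsection{Consistent systems: characterization and construction results}

A \emph{cut} of $C=(t;a)$ is a point $v<t$ with $v\notin B_C$. It defines two increments
\[
 C'=(v;\{b\wedge v:b\in a\})\qquad\text{and}\qquad C''=(t;a\cup\{v\}).
\]
The set $V=(\Ai_C\cup\Ai_{C'}\cup\Ai_{C''})\setminus\{v\}$ is contained in $B_C$. The Chapman--Kolmogorov equation at $x\in E^V$ is the equality of measures
\begin{equation}\label{eq:ck}
 P_C(x;\cdot)=\int_E P_{C'}(x;\dd x_v)\,P_{C''}(x,x_v;\cdot).
\end{equation}
Let $F(C,v)$ be the semilattice generated by $V\cup\{0\}$.

\begin{definition}
A system $\Pii$ is
\begin{enumerate}[\it (i)]
\item \emph{consistent with $\nu$} if, for every increment $C$ and cut $v$, \eqref{eq:ck} holds $\mu_{F(C,v)}$-a.e.;
\item a \emph{transition family} if, for all $s\in L$ and $x\in E$, its restriction to the semilattice $\up s$ is consistent with $\delta_x$;
\item a \emph{transition system} if \eqref{eq:ck} holds for every increment, every cut and every $x$.
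\end{enumerate}
\end{definition}

A transition system is a transition family, and is consistent with every $\nu$. Hence the next statement contains Theorems 2.1 and 2.2 of \cite{B}. Formula \eqref{eq:mu} and the removal of points one at a time come from \cite{B}. The induction is arranged here so that it also identifies the null sets that can be neglected.

\begin{theorem}[\textbf{Characterization and construction}]\label{th:construct}
There exists a process with initial law $\nu$ governed by $\Pii$ if and only if $\Pii$ is consistent with $\nu$. Its law is then unique: $X_F$ has law $\mu_F$ for every finite semilattice $F\ni0$.
\end{theorem}

\begin{proof}
Let $X$ be such a process. Successive conditioning shows that $X_F$ has law $\mu_F$. For a cut $v$ of $C$ we have $H_C\subseteq H_{C'}\cap H_{C''}$, and $X_V$ is $\Gi_C$-measurable. Hence the law of $X_v$ given $\Gi_C$ is $P_{C'}(X;\cdot)$, and
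\[
 P_C(X;\Gamma)=\EE[P_{C''}(X;\Gamma)\mid\Gi_C]=\int_E P_{C'}(X;\dd x_v)\,P_{C''}(X_V,x_v;\Gamma)\quad\text{a.s.}
\]
Letting $\Gamma$ run over a countable generating algebra, we obtain consistency.

Conversely, assume consistency. We show by induction on $|G|$ that $\mu_G$ projects onto $\mu_F$ whenever $0\in F\subseteq G$ are finite semilattices. If $F\neq G$, let $v$ be maximal in $G\setminus F$. All points of $G$ strictly above $v$ are in $F$, so $v$ is not a meet of such points, and $G'=G\setminus\{v\}$ is a semilattice. It suffices to show that $\mu_G$ projects onto $\mu_{G'}$. This is clear if $v$ is maximal in $G$.

Otherwise, let $t$ be the meet of the points of $G$ strictly above $v$, so that $t>v$. We list first the lower set $D=\{u\in G:u\ngeq v\}$, then $v$, then $t$, and then the points above $t$. The points other than $v$ and $t$ have the same cells in $G$ and in $G'$, so their kernels do not involve $x_v$. The point $v$ is a cut of $C=C_{G'}(t)$, with $C'=C_G(v)$ and $C''=C_G(t)$. Furthermore $F(C,v)\subseteq G\cap B_C\subseteq D$. Since $|D|<|G|$, the induction hypothesis shows that $\mu_D$ projects onto $\mu_{F(C,v)}$. Thus \eqref{eq:ck} holds $\mu_D$-a.e., and integration over $x_v$ turns $\mu_G$ into $\mu_{G'}$.

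Kolmogorov's theorem now gives a process with marginals $\mu_F$. Let $C=(t;a)$, let $W\subseteq H_C$ be finite, and let $G$ be generated by $\{0,t\}\cup a\cup W$. As $H_C$ is a lower set not containing $t$, every $u\in G\setminus\{t\}$ lies in $H_C$ and satisfies $u\ngeq t$. It follows that $C_G(t)=C$, and that the law of $X_t$ given $X_{G\setminus\{t\}}$ is $P_C(X;\cdot)$. Since $W$ is arbitrary, \eqref{eq:markov} follows.
\end{proof}

Applied to the semilattices $\up s$, the theorem explains the second notion. A system is a transition family exactly when, for every $s$ and $x$, it governs a process on $\up s$ started at $x$.

\subsection{Existence of transition systems and transition families}

Let $m_u$ be the law of $X_u$, and $m_F=\bigotimes_{u\in F}m_u$. We call $X$ \emph{dominated} if the law of $X_F$ is absolutely continuous with respect to $m_F$ for every finite $F$. We call it \emph{positive} if these two measures are always equivalent.

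\begin{definition}\label{def:ref}
$L$ is \emph{refinable} if one can attach to each $u\in L$ a countable set $\Ki_u$ of increments so that the following holds. Every finite semilattice $F$ is contained in a finite semilattice $G$ with $\min G=\min F$, such that the frontier of each cell of $G$ contains at most one point $u$ of $F$, and the cell then belongs to $\Ki_u$.
\end{definition}

\begin{theorem}[\textbf{Regular versions}]\label{th:regular}
Let $X$ be a $\Ci$-Markov process on a refinable semilattice.
\begin{enumerate}[\it (i)]
\item If $X$ is dominated, it is governed by a transition family.
\item If $X$ is positive, it is governed by a transition system.
\end{enumerate}
\end{theorem}

There may be uncountably many equations \eqref{eq:ck}, and a set of full measure in $E^V$ need not contain a product of sets of full measure. So one cannot simply discard the exceptional states. We instead measure the distance between two states by the $L^1$ distance between sections of densities. This device is borrowed from the pure graphons of Lov\'asz and Szegedy \cite{LS}. See Petrov \cite{Pe} for a related way of correcting functions on null sets.

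\begin{proof}
By domination, the conditional law in \eqref{eq:markov} has a version $k_C(x,y)\,m_t(\dd y)$, where $k_C$ is Borel and $\int k_C(x,y)\,m_t(\dd y)=1$ for all $x$.

\emph{Step 1: topologies.} Fix $u$. For $K\in\Ki_u$ with $u\in\Ai_K$, freeze the variable $x_u$ in $k_K$. This defines a Borel map from $E$ to the separable $L^1$ space of the other variables, for the product of their marginal laws. Together, these maps send $E$ into a separable metric space. Let $d_u$ be the induced pseudo-metric on $E$, and let $S_u$ be the preimage of the support of the image of $m_u$. Then $S_u$ is Borel, $m_u(S_u)=1$, and open balls centred in $S_u$ have positive measure. Let $\rho_u:E\to S_u$ be the identity on $S_u$ and constant elsewhere. We give $E^W$ the product topology of the $d_u$, $u\in W$, and measures the total variation norm. We shall use two facts.
\begin{enumerate}[(A)]
\item For finite $W$, a closed subset of $E^W$ of full $m_W$-measure contains $\prod_{u\in W}S_u$.
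\item Let $F\subseteq G$ be as in Definition~\ref{def:ref}, $U\subseteq F$ and $M\subseteq G\setminus(U\cup\{\min G\})$. For fixed $x_U$, the function $\prod_{w\in M}k_{C_G(w)}$ is a probability density for $m_{G\setminus U}$. It depends continuously on $x_U$ in $L^1(m_{G\setminus U})$.
\end{enumerate}
Fact (A) is immediate. In (B), the total mass is found by integrating the variables from the top down. Each factor involves at most one coordinate $x_u$ with $u\in U$, and its cell is then in $\Ki_u$. So if $x_U^n\to x_U$, each factor converges in measure. So does the product, and Scheff\'e's lemma gives convergence in $L^1$.

\emph{Step 2: proof of (ii).} Let $C=(t;a)$. Apply (B) with
\[
 F=\gen C\cup\{t\},\qquad U=\Ai_C,\qquad M=(G\cap\dn t)\setminus B_C,
\]
and let $\widehat P_C(x_U;\cdot)$ be the resulting marginal law of $x_t$. This kernel is Borel, continuous, and absolutely continuous with respect to $m_t$.

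Let $D=G\cap B_C$. The product $\prod_{w\in M}k_{C_G(w)}$ is the conditional density of $X_M$ given $X_D$. Since $\Ai_C\subseteq D\subseteq H_C$, its $t$-marginal equals $k_C(x,\cdot)m_t$ for almost every $x_D$ under the law of $X_D$. By positivity this holds $m_D$-a.e. Integrating over $x_{D\setminus U}$, we see that $\widehat P_C(x;\cdot)=k_C(x,\cdot)m_t$ for $m_U$-a.e.\ $x$. Hence $(\widehat P_C)$ governs $X$.

By Theorem~\ref{th:construct} and positivity, each equation \eqref{eq:ck} for $(\widehat P_C)$ holds $m_V$-a.e. Its left side is continuous. The distance between the values of its right side at $x^n$ and at $x$ is at most
\[
 \|\widehat P_{C'}(x^n;\cdot)-\widehat P_{C'}(x;\cdot)\|+\int_E\widehat P_{C'}(x;\dd y)\,\|\widehat P_{C''}(x^n,y;\cdot)-\widehat P_{C''}(x,y;\cdot)\|,
\]
which tends to $0$ when $x^n\to x$. By (A), the equation holds on all of $\prod_{u\in V}S_u$. Set
\[
 P_C(x;\cdot)=\widehat P_C\bigl((\rho_ux_u)_{u\in\Ai_C};\cdot\bigr).
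\]
This system still governs $X$. Since $P_{C'}(x;S_v)=1$, it satisfies \eqref{eq:ck} everywhere.

\emph{Step 3: proof of (i).} Let $s\in L$ and let $W\subseteq\up s\setminus\{s\}$ be finite. Apply (B) to the semilattice $F$ generated by $W\cup\{s\}$, with $U=\{s\}$ and $M=G\setminus\{s\}$. The $W$-marginal $Q_s^W(x)$ is a continuous version of the law of $X_W$ given $X_s=x$, and it has a jointly Borel density. By (A), for each $x\in S_s$ these measures form a projective family as $W$ varies. For any $x\in E$, let $\QQ_{s,x}$ be the law on $E^{\up s}$ under which $X_s=x$ and each $X_W$ has law $Q_s^W(\rho_sx)$.

Let $C=(t;a)$ and $r=\min\gen C$. If $r\notin\Ai_C$, put $P_C=k_Cm_t$. If $r\in\Ai_C$, let $P_C(x;\cdot)$ be the conditional law of the coordinate $t$ given the others under
\[
 Q_r^{(\Ai_C\setminus\{r\})\cup\{t\}}(\rho_rx_r).
\]
We define it by the quotient of the Borel densities, and take $m_t$ where the denominator is zero or infinite. In both cases $P_C$ is a version of the law of $X_t$ given $X_{\Ai_C}$, so $\Pii=(P_C)$ governs $X$.

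It remains to check that $\Pii$ governs each $\QQ_{s,x}$. Let $C=(t;a)$ be an increment of $\up s$, and let $W$ be finite with $\Ai_C\setminus\{s\}\subseteq W\subseteq(H_C\cap\up s)\setminus\{s\}$. As $P_C$ involves $x_s$ only through $\rho_sx_s$, it suffices to prove that
\begin{equation}\label{eq:fam}
 Q_s^{W\cup\{t\}}(x)=Q_s^W(x)\otimes P_C\qquad\text{for all }x\in S_s.
\end{equation}
This holds for $m_s$-a.e.\ $x$, because $s\in H_C$. If $s\notin\Ai_C$, the kernel $P_C$ does not involve $x$, both sides are continuous, and (A) applies. If $s\in\Ai_C$, then $r=s$. By the definition of $P_C$, \eqref{eq:fam} then means that the coordinates $t$ and $W\setminus\Ai_C$ are conditionally independent given $\Ai_C\setminus\{s\}$. In terms of marginal densities, conditional independence of $\alpha$ and $\beta$ given $\gamma$ reads
\[
 p(\alpha,\beta,\gamma)\,p(\gamma)=p(\alpha,\gamma)\,p(\beta,\gamma)\quad\text{a.e.}
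\]
This relation is preserved by $L^1$ limits, so (A) applies again.
\end{proof}

\subsection{Examples}

\begin{example}[\textbf{Products of half-lines and of trees}]\label{ex:ref}
The semilattice $\R^N_+$ is refinable. Let $\Ki_u$ consist of the increments $(t;a)$ whose points have, for each $i$, an $i$th coordinate that is rational or equal to $u_i$. Given $F$, let $F_i$ be its $i$th projection. Insert one rational between any two consecutive points of $F_i$ to obtain $G_i$, and let $G=\prod_iG_i$. The top and the frontier of a cell of $G$ lie in a product of sets, each of which is either $\{\min F_i\}$ or a pair made of one point of $F_i$ and one inserted point. Definition~\ref{def:ref} follows.

The same proof applies to a finite product of rooted separable real trees. In each factor, the rationals are replaced by a countable set that meets every open arc.
\end{example}

The next example shows that refinability cannot be dropped from Theorem~\ref{th:regular}(ii). We do not know whether it can be dropped from (i). From now on, $\Di$ denotes the countable set of closed dyadic subintervals of $[1,2]$, including $[1,2]$ itself, and a \emph{sign} is a uniform variable in $\{-1,1\}$.

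\begin{example}[\textbf{A positive process without a transition system}]
We write subsets of $\{1,\dots,8\}$ as words. Let $L$ be the following family, which is closed under intersections, and take $\Ai_C=\gen C$:
\begin{gather*}
 \emptyset,\ 1,\ 4,\ 12,\ 13,\ v=1234;\qquad 15,\ 125,\ 135,\ t_1=12345;\\
 46,\ t_2=12346;\qquad 17,\ 48,\ t_3=123478.
\end{gather*}
Let $X_\emptyset$ be constant, $X_1=\theta'$, $X_4=(\theta,\sigma_4)$, and $X_u=\sigma_u$ at the other points $u\ngeq v$. These \emph{basic} variables are independent, the $\sigma_u$ are signs, and $\theta,\theta'$ are uniform on $[1,2]$. Enumerate the nonconstant Walsh functions on $[0,1]$ as $(\chi_I)_{I\in\Di}$. Let $I^*$ be the first interval, in a fixed ordering of $\Di$, that contains $\theta$ but not $\theta'$. Given the basic variables, let $Y=X_v$ have density $1+\frac12\sigma_4\sigma_{12}\sigma_{13}\chi_{I^*}$ on $[0,1]$. Let $J_1,J_2$ be independent of each other and of all this, with laws charging every element of $\Di$. Finally, put $X_{t_1}=(J_1,\tau_1)$, $X_{t_2}=(J_2,\tau_2)$ and $X_{t_3}=\tau_3$, where the $\tau_j\in\{-1,1\}$ are conditionally independent with respective means
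\[
 \tfrac12\sigma_{125}\sigma_{135}\chi_{J_1}(Y)\indi_{\theta'\in J_1},\qquad
 \tfrac12\sigma_{46}\chi_{J_2}(Y)\indi_{\theta\notin J_2},\qquad
 \tfrac12\sigma_{17}\sigma_{48}\sigma_4\chi_{I^*}(Y).
\]
The law of $X$ is equivalent to a product measure, so $X$ is positive.

Let us check the $\Ci$-Markov property for $C=(t;a)$. If $t\ngeq v$, then $X_t$ is independent of $\Gi_C$. The same is true if $t\geq v$ and $B_C$ omits an immediate predecessor $u\neq v$ of $t$, as one sees by averaging over $\sigma_u$. If $C=C_L(t)$ with $t\geq v$, the defining formulas involve only $X_{\Ai_C}$. There remain the three increments $C_j=(t_j;\{u<t_j:u\neq v\})$. Given the basic variables and $J_1,J_2$, the means of the $\tau_j$ are
\[
 0,\qquad0,\qquad\tfrac14\sigma_{17}\sigma_{48}\sigma_{12}\sigma_{13},
\]
and these are functions of $X_{\Ai_{C_j}}$.

Suppose that a transition system governs $X$. Let $C_0=(v;\{13,4\})$. Each of the increments $C_0,\dots,C_3$, $C_L(12)$, $C_L(t_1)$, $C_L(t_2)$ has at most one of the points $1$ and $4$ in its frontier. By Fubini's theorem there is therefore a number $c$ such that, at $\theta=\theta'=c$, their kernels agree with the formulas above for all signs and almost all values of $Y$. Let $\kappa$ be the kernel of $C_L(v)$ at $\theta=\theta'=c$, for given signs.

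Cutting $C_0$ at $12$ shows that the average of $\kappa$ over $\sigma_{12}$ is Lebesgue measure, so $\kappa$ is absolutely continuous. Cutting $C_1$ at $v$ then gives $\int\chi_I\,\dd\kappa=0$ for $I\ni c$, and cutting $C_2$ at $v$ gives the same for $I\not\ni c$. Hence $\kappa$ is Lebesgue measure, whatever the signs. Now cut $C_3$ at $v$. The frontier of $C_L(t_3)$ does not contain $12$, so the right side of \eqref{eq:ck} does not depend on $\sigma_{12}$. The left side does, which is a contradiction.
\end{example}

\section{Multiparameter $\Ci$-Markov processes}\label{sec:multi}

In this section $L=\R^N_+$, and $C=(t;a)$ is identified with the set $\dn t\setminus B_C$. Thus $u\in H_C$ if and only if $\dn u\cap C=\emptyset$. We take $a$ to be an antichain and use the frontier of \cite{B}:
\[
 \Ai_C=\{u\in\gen C:\text{ no $b\in a$ satisfies $u_i<b_i$ for all $i$}\}.
\]
A \emph{box} is an increment of the form $\R^N_+\cap\prod_i(s_i,t_i]$, where for each $i$ either $0\leq s_i<t_i$ or $s_i=-1$, and at least one $s_i$ is nonnegative. Its frontier is the set of its \emph{corners}, obtained from $t$ by replacing one or more coordinates $t_i$ by $s_i\geq0$. A \emph{grid} is a finite product set $G=\prod_iG_i$. The cells of a grid are boxes.

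\subsection{Construction from boxes}

A \emph{box system} consists of kernels $P_C$, for boxes $C$ only, such that \eqref{eq:ck} holds everywhere whenever a box $C$ is split into two nonempty boxes $C'=C\cap\{u_i\leq r\}$ and $C''=C\cap\{u_i>r\}$. There are $2^N-1$ types of boxes. For $N=2$ they correspond to the three kernels of a $\ast$-transition function \cite{ZZ}.

\begin{theorem}[\textbf{Extension of box systems}]\label{th:box}
For every $N$, a box system extends in a unique way to a transition system. Hence an initial law and a box system determine a $\Ci$-Markov process, unique in law.
\end{theorem}

\begin{proof}
Let $C=(t;a)$. Call a grid $G$ \emph{adapted} to $C$ if it contains $a$ and its largest point is $t$. For $x\in E^{G\cap B_C}$, let $P^G_C(x;\cdot)$ be the law of $x_t$ under
\begin{equation}\label{eq:prod}
 \prod_{w\in G\cap C}P_{C_G(w)}(x;\dd x_w).
\end{equation}

\emph{Step 1: merging cells.} Fix $i$ and $r\in G_i$ with $r<t_i$. For $w$ in the layer $\{w\in G:w_i=r\}$, let $w^+$ be the next point of $G$ in direction $i$. Let $U\subseteq C$ be an upper set of this layer. We claim that integrating \eqref{eq:prod} over $x_U$ replaces, for each $w\in U$, the kernels of $C_G(w)$ and $C_G(w^+)$ by the kernel of their union.

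We treat the points of $U$ from the top down. A cell with corner $w$ has top $w^+$, or top $z$ or $z^+$ for some $z>w$ in the layer. When $w$ is reached, the cells of such $z$ and $z^+$ have been merged, and their union has no corner in the layer. So $x_w$ is used only by the kernel of $C_G(w^+)$. We may then draw $x_w$ immediately before $x_{w^+}$, and \eqref{eq:ck} for boxes proves the claim.

\emph{Step 2: $P_C^G$ depends only on $x_{\Ai_C}$.} Let $u\in G\cap B_C$. If $u_j<b_j$ for some $b\in a$ and all $j$, every cell with corner $u$ has its top in $\dn b$, so $x_u$ does not occur in \eqref{eq:prod}.

Suppose next that $u\notin\gen C$. Then $u$ is not the meet of $\{b\in a:b\geq u\}$, so there is an $i$ with $u_i<b_i$ for all these $b$. Apply Step 1 with $r=u_i$ and
\[
 U=\{w\in G\cap C:w\geq u,\ w_i=r\}.
\]
If $w\geq u$ is in the layer and $w\leq b\in a$, then $b_i>r$, so $w^+\leq b$. Hence every cell in \eqref{eq:prod} with corner $u$ has top $w$ or $w^+$ for some $w\in U$. After the merging, $x_u$ has disappeared. These identities hold for all values of the other variables. So the coordinates outside $\Ai_C$ can be changed one after another without changing $P^G_C$.

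\emph{Step 3: $P_C^G$ does not depend on $G$.} Suppose that $r\in G_i$ is not the $i$th coordinate of any point of $a\cup\{t\}$. For $w$ in that layer, $w\in C$ if and only if $w^+\in C$. Apply Step 1 to the set $U$ of all points of the layer that lie in $C$. We obtain the product \eqref{eq:prod} for the grid with $r$ deleted from $G_i$. Repeating this leads to the smallest adapted grid. We denote the common kernel by $P_C$. For a box, it is the given kernel.

\emph{Step 4: conclusion.} Let $v$ be a cut of $C$, and let $G\ni v$ be adapted to $C$. Then $G$ is adapted to $C''$, and $G\cap\dn v$ is adapted to $C'$. In \eqref{eq:prod}, draw first the variables in $G\cap C'$ and then those in $G\cap C''$. The second stage gives $x_t$ the law $P_{C''}$, which involves no variable of the first stage except $x_v$. The first stage gives $x_v$ the law $P_{C'}$. This is \eqref{eq:ck}.

For uniqueness, use induction on $|G\cap C|$. If $G\cap C=\{t\}$, then $C$ is a cell of $G$. Otherwise, cut $C$ at a minimal point of $G\cap C$. Then $C'$ is a cell and $|G\cap C''|<|G\cap C|$, so \eqref{eq:ck} determines $P_C$. The last assertion follows from Theorem~\ref{th:construct}.
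\end{proof}

\subsection{$\Ci$-Markov and $\ast$-Markov properties}

We say that $X$ is \emph{$\ast$-Markov} if \eqref{eq:markov} holds for all boxes, including those with some $s_i=-1$. For two parameters, the passage from boxes to general increments goes back to \cite{KLM}, see \cite[Proposition 3.1]{B}. We include a proof in the form needed below.

\begin{lemma}\label{lem:plane}
Let $X$ be $\ast$-Markov on $\R^2_+$. For every $N\geq2$, the process $u\mapsto X_{(u_1,u_2)}$ is $\Ci$-Markov on $\R^N_+$.
\end{lemma}

\begin{proof}
Let first $N=2$, $C=(t;a)$ and $a=\{(p_j,q_j)\}_{j\leq n}$, with $p_j$ increasing and $q_j$ decreasing. Then $C$ is the union of the boxes
\[
 [0,p_1]\times(q_1,t_2],\qquad(p_{j-1},p_j]\times(q_j,t_2]\quad(2\leq j\leq n),\qquad(p_n,t_1]\times[0,t_2],
\]
where the first and the last are omitted if empty. For each of these boxes $K$, the set $H_K$ contains $H_C$ and the tops of the previous boxes. Each corner of $K$ is the previous top or one of the points $(p_j,q_j)$, $(p_{j-1},q_j)$, which lie in $\Ai_C$. Successive conditioning gives \eqref{eq:markov} for $C$.

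For $N>2$, let $\pi$ be the projection on the first two coordinates. If $\pi b=\pi t$ for some $b\in a$, there is nothing to prove, since $b\in\Ai_C$. Otherwise $K=(\pi t;\pi a)$ is an increment and $\pi H_C\subseteq H_K$. A point of $\Ai_K$ is the projection of a meet of points of $a$, and this meet lies in $\Ai_C$. So $\Ai_K\subseteq\pi\Ai_C$, and the result follows from the planar case.
\end{proof}

\begin{proposition}
For a positive process on $\R^N_+$, it is equivalent to be $\ast$-Markov, to be $\Ci$-Markov, and to be governed by a transition system.
\end{proposition}

\begin{proof}
Let $X$ be positive and $\ast$-Markov. In Example~\ref{ex:ref} the sets $G$ are grids, so we may keep only the boxes in $\Ki_u$. When $C$, $C'$ and $C''$ are boxes, the necessity part of Theorem~\ref{th:construct} and Steps 1 and 2 of the proof of Theorem~\ref{th:regular} use \eqref{eq:markov} for boxes only. They produce a box system made of conditional laws of $X$. By \eqref{eq:mu}, the process that Theorem~\ref{th:box} builds from this system and the law of $X_0$ has the same law as $X$ on every grid containing $0$. So $X$ is governed by a transition system. The other implications are clear.
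\end{proof}

\begin{example}[\textbf{A $\ast$-Markov process on $\R^3_+$ which is not $\Ci$-Markov}]
Indices are taken modulo $3$, and values modulo $2$. Let $\alpha_i,\beta_i$ be six independent fair bits. We say that $\alpha_i$ is located at $2e_i$ and $\beta_i$ at $e_i+e_{i+1}$. With $J(u)=\{i:u_i\geq1\}$, put
\[
 X_u=\begin{cases}
 0&\text{if }J(u)=\emptyset,\\
 \alpha_i\indi_{u_i\geq2}&\text{if }J(u)=\{i\},\\
 \beta_i+\alpha_i\indi_{u_i\geq2}&\text{if }J(u)=\{i,i+1\},\\
 \beta_1+\beta_2+\beta_3&\text{if }J(u)=\{1,2,3\}.
 \end{cases}
\]
The variable $X_u$ involves only bits located in $\dn u$. Let $C$ be a box with top $t$. If a bit occurring in $X_t$ is located in $C$, then $X_t$ is independent of $\Gi_C$. Otherwise $X_t$ is a function of the corner values, as we now check. Write $t^i$ and $t^{i,j}$ for the corners obtained by lowering the indicated coordinates.
\begin{itemize}
\item Let $J(t)=\{i\}$ and $t_i\geq2$. Then $s_i\geq2$, or $s_j\geq0$ for some $j\neq i$. Lowering that coordinate does not change $X$.
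\item Let $J(t)=\{i,i+1\}$. If $s_{i+2}\geq0$ or $s_{i+1}\geq1$, lowering that coordinate does not change $X$. Otherwise $s_i\geq1$, and $X_t=X_{t^i}$ unless $s_i<2\leq t_i$. In this last case $2e_i\notin C$ forces $0\leq s_{i+1}<1$, and $X_t=X_{t^i}+X_{t^{i+1}}$.
\item Let $J(t)=\{1,2,3\}$. If some $s_i\geq1$, then $X_t=X_{t^i}$. Otherwise all $s_i$ are in $[0,1)$, and $\beta_i=X_{t^{i+2}}+X_{t^{i+1,i+2}}$ for each $i$.
\end{itemize}
So $X$ is $\ast$-Markov. Now take $t=(2,2,2)$ and $a=\{2e_i+e_{i+1}:i=1,2,3\}$. The nontrivial values on $\gen C$ are the sums $\alpha_i+\beta_i$, and $X_t=\beta_1+\beta_2+\beta_3$ is independent of them. But $X_t$ is $\Gi_C$-measurable, because $e_i+e_{i+1}\in B_C$. Hence $X$ is not $\Ci$-Markov.
\end{example}

\subsection{Failure of Kuznetsov's theorem}

\begin{theorem}[\textbf{Processes without transition functions}]\label{th:fail}
Let $N\geq2$.
\begin{enumerate}[\it (i)]
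\item Every $E$-valued $\Ci$-Markov process on $\R^N_+$ is governed by a transition system if and only if $E$ is a single point.
\item Every such process is governed by a transition family if and only if $E$ is countable.
\item There is a $\Ci$-Markov process $X$, with continuous paths in a compact metric space, which has the following property. If $\Pii$ is any system governing $X$, then for almost every $x$ under the law of $X_0$, no process started at $x$ is governed by $\Pii$.
\end{enumerate}
\end{theorem}

The idea of (iii) is as follows. A sign $Z$ is shared between two horizontal lines by a one-time pad: the lower line carries a key, and the upper line an encrypted message. The coordinates of the message that hold $Z$ are selected by the initial value $\theta$, and they are exactly the coordinates that vanish at abscissa $\theta$. For a fixed abscissa this matters only on a null event. Once the initial value is fixed, $Z$ cannot cross the abscissa $\theta$, whatever value is put on the lower line there.

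\begin{proof}
By Lemma~\ref{lem:plane}, it suffices to construct $\ast$-Markov processes $X(s,h)$ on $\R^2_+$. The contradictions below use only boxes, so they apply without change in the first coordinate plane of $\R^N_+$.

\emph{Proof of (i).} The case of a single point is trivial, so assume $\{0,1\}\subseteq E$. Let $\xi,\zeta$ be independent fair bits. Put $X(s,h)=\xi$ for $h<1$ and $X(s,h)=\xi\zeta$ for $h\geq1$. This process is Markov in $h$ and constant in $s$, hence $\ast$-Markov.

Suppose that it has a transition system. Let $\Lambda_j(x)$ be the kernel of $[0,j]\times(0,1]$. Let $K_{ij}(x,x',y)$ be the kernel of $(i,j]\times(0,1]$, where $x,x',y$ are the values at $(i,0),(j,0),(i,1)$. Events of positive probability force
\[
 \Lambda_0(1)=\tfrac12(\delta_0+\delta_1),\qquad\Lambda_1(0)=\delta_0,\qquad K_{02}(1,1,y)=\delta_y\quad(y=0,1).
\]
Cutting $[0,1]\times(0,1]$ at the point $(0,1)$ gives $\delta_0=\frac12K_{01}(1,0,0)+\frac12K_{01}(1,0,1)$, so both measures equal $\delta_0$. Now cut $(0,2]\times(0,1]$ at the point $(1,1)$, with the values $1,0,1$ on the axis. We get $\delta_y=K_{12}(0,1,0)$ for both values of $y$, which is absurd.

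\emph{Proof of (iii). Step 1: the process.} Take the following independent variables: $\theta$ uniform on $[1,2]$; signs $Z$ and $\eps_I^-,\eps_I^+$ for $I\in\Di$; and a random interval $R$ whose law charges every element of $\Di$. Define $\eps(s)$ and $\eta(s)$ in $[-1,1]^\Di$ by
\[
 \eps_I(s)=\min\{1,\operatorname{dist}(s,I)\}\,\bigl(\eps_I^-\indi_{s<\min I}+\eps_I^+\indi_{s>\max I}\bigr),\qquad
 \eta_I(s)=\begin{cases}Z\eps_I(s)&\text{if }\theta\in I,\\ \eps_I(s)&\text{if }\theta\notin I.\end{cases}
\]
For $J\in\Di$, let $\pi_J$ keep the coordinates $I$ disjoint from $J$ and set the others to zero. Then
\begin{equation}\label{eq:hide}
 \pi_J\eta(s)=\pi_J\eps(s)\qquad\text{whenever }\theta\in J.
\end{equation}
We define six levels:
\begin{align*}
 Y^0(s)&=\theta,& Y^1(s)&=(\theta,\eps(s)),& Y^2(s)&=(\theta,\eps(s),Z),\\
 Y^3(s)&=\eta(s),& Y^4(s)&=(\eta(s),R),& Y^5(s)&=(\pi_R\eta(s),R).
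\end{align*}
Let $g_1,\dots,g_5:\R_+\to[0,1]$ be continuous and positive exactly on $[0,3)$, $(0,3)$, $(1,3)$, $(1,5)$ and $(3,\infty)$, respectively. Code the values of $R$ by distinct numbers in $[0,1]$, and put
\[
 X(s,h)=\bigl(g_1(h)\theta,\ g_2(h)\eps(s),\ g_3(h)Z,\ g_4(h)\eta(s),\ g_5(h)R,\ g_5(h)\pi_R\eta(s)\bigr).
\]
This process has continuous paths in a countable product of compact intervals. Say that $h$ has level $0,\dots,5$ according as it lies in $\{0\}$, $(0,1]$, $(1,3)$, $\{3\}$, $(3,5)$ or $[5,\infty)$. If $h$ has level $k$, then $X(s,h)$ and $Y^k(s)$ are Borel functions of each other.

\emph{Step 2: $X$ is $\ast$-Markov.} The values at abscissas at most $s$ are measurable with respect to
\[
 \Hi_s=\sigma\bigl(\theta,\ Z,\ R,\ (\eps_I^-)_{I\in\Di},\ (\eps_I^+)_{\max I<s}\bigr).
\]
The values at levels at most $k$ are measurable with respect to $\Vi_k$, where $\Vi_0=\sigma(\theta)$, $\Vi_1=\sigma(\theta,\eps)$, $\Vi_2=\Vi_3=\sigma(\theta,\eps,Z)$ and $\Vi_4=\Vi_5=\sigma(\theta,\eps,Z,R)$. Let $s<s'$, and let $h<h'$ have levels $k\leq l$. For each type of box, we show that the law of $Y^l(s')$, given a $\sigma$-field containing $\Gi_C$, depends only on the corner values.

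For $[0,s']\times(h,h']$, we condition on $\Vi_k$. The variable $Y^l(s')$ is a function of $Y^k(s')$ and of those of $\eps,Z,R$ that do not enter $\Vi_k$. The latter are independent of $\Vi_k$.

For $(s,s']\times[0,h']$, we condition on $\Hi_s$. If $s\leq\max I<s'$, the coordinate $\eps_I(s')$ is a deterministic multiple of $\eps_I^+$, and these signs are jointly independent of $\Hi_s$. For every other $I$, it is a deterministic multiple of $\eps_I(s)$. The same description holds for $\eta$, since multiplying these signs by $\Hi_s$-measurable signs does not change their conditional law. So at each level the conditional law of $Y^l(s')$ depends only on $Y^l(s)$.

For $(s,s']\times(h,h']$, we condition on $\Hi_s\vee\Vi_k$. If $k=0$, this is the previous case. If $k\geq1$, we claim that $Y^l(s')$ is a.s.\ a function of $Y^k(s)$, $Y^k(s')$ and $Y^l(s)$. This is trivial if $k=l$. If $2\leq k<l$, we need only $Y^k(s')$ and, when $l\geq4$, the interval $R$, which is part of $Y^l(s)$. If $k=1<l$, we may also need $Z$. Almost surely $\theta\neq s$, so a small interval $I\ni\theta$ avoids $s$, and then $Z=\eta_I(s)/\eps_I(s)$. This settles $l=2,3,4$. If $l=5$ and $\theta\notin R$, we take $I$ disjoint from $R$ as well. If $l=5$ and $\theta\in R$, then $Z$ is not needed, by \eqref{eq:hide}.

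\emph{Step 3: fixing the initial value.} Let $\Pii$ govern $X$. Let $X^c$ be the process obtained by replacing $\theta$ by the constant $c$, and let $x_c$ be its initial value. For a grid $G\ni0$, formula \eqref{eq:mu} with $\nu=\delta_{x_c}$ is a version of the law of $X_G$ given $\theta=c$. Hence, for almost every $c$, it is the law of $X^c_G$ for all rational grids at once. Fix such a $c$, irrational, and suppose that a law $\QQ$ started at $x_c$ is governed by $\Pii$. We now write $X$ for the canonical process, and compute under $\QQ$. Two parts of this law are known.
\begin{enumerate}[(a)]
\item At rational points, $X$ has the law of $X^c$.
\item On the quadrant $\up(0,3)$, $X$ has the law of the original process. Indeed, the law of $X^c(0,3)$ does not depend on $c$, and together with the kernels of boxes it determines the law on this quadrant.
\end{enumerate}
By (a), we can define $Z$ as the ratio $\eta_{[1,2]}(0)/\eps_{[1,2]}(0)$, read from $X(0,1)$ and $X(0,3)$. It is a.s.\ equal to the same ratio read from $X(3,1)$ and $X(3,3)$. We read $R$ from $X(0,5)$ and $\eta(c)$ from $X(c,3)$. By (b), $X(c,3)$ is a.s.\ a function of $\eta(c)$, we have $\eta_I(c)=0$ whenever $c\in I$, and $\pi_R\eta(c)$ is a function of $X(c,5)$. Nothing is assumed about $X(c,1)$.

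Let $\Ui_h$ be generated by all values at heights at most $h$. Equation \eqref{eq:markov} for the boxes $\{0\}\times(1,3]$ and $\{0\}\times(3,5]$, together with (a), shows that
\begin{equation}\label{eq:indep}
 Z\text{ is a sign independent of }\Ui_1,\qquad R\text{ is independent of }\Ui_3.
\end{equation}

\emph{Step 4: the contradiction.} Consider first the box $C=(c,3]\times(1,3]$. The variable $Z$ is $\Gi_C$-measurable, and it is also a function of $X(3,1)$ and $X(3,3)$. So $Z=\EE[Z\mid\Gi_C]$ is a.s.\ a function of the corner values $X(c,1)$, $X(3,1)$ and $X(c,3)$. Thus
\begin{equation}\label{eq:seen}
 \EE\bigl[Z\mid\Ui_1\vee\sigma(\eta(c))\bigr]=Z.
\end{equation}

Consider next $C=(0,c]\times(1,5]$, for which $\Gi_C\supseteq\Ui_1\vee\sigma(Z,R)$. Its corners are $(0,1)$, $(c,1)$ and $(0,5)$. Let $J\in\Di$ contain $c$. By (a) and \eqref{eq:hide}, on the event $\{R=J\}$ the value $X(0,5)$ is a function of $X(0,1)$. Hence, for every bounded Borel $f$, there is a bounded $\Ui_1$-measurable variable $\Phi$ such that
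\[
 \EE\bigl[f(\pi_J\eta(c))\indi_{R=J}\mid\Gi_C\bigr]=\Phi\,\indi_{R=J}.
\]
For every bounded $\Ui_1$-measurable $\Psi$, we then get from \eqref{eq:indep}
\begin{align*}
 \QQ(R=J)\,\EE\bigl[Z\Psi f(\pi_J\eta(c))\bigr]
 &=\EE\bigl[Z\Psi f(\pi_J\eta(c))\indi_{R=J}\bigr]\\
 &=\EE\bigl[Z\Psi\Phi\,\indi_{R=J}\bigr]=\QQ(R=J)\,\EE[Z\Psi\Phi]=0.
\end{align*}
Since $\QQ(R=J)>0$, it follows that $\EE[Z\mid\Ui_1\vee\sigma(\pi_J\eta(c))]=0$. Let $J$ decrease to $\{c\}$. Every coordinate $I\not\ni c$ is eventually kept by $\pi_J$, and the other coordinates of $\eta(c)$ vanish. So these $\sigma$-fields increase to $\Ui_1\vee\sigma(\eta(c))$, up to null sets. By martingale convergence, the left side of \eqref{eq:seen} is zero. This is impossible, because $|Z|=1$.

\emph{Proof of (ii).} If $E$ is countable, every process is dominated, and Theorem~\ref{th:regular}(i) applies by Example~\ref{ex:ref}. If $E$ is uncountable, it is Borel isomorphic to the state space used in (iii). By Theorem~\ref{th:construct}, the image of that process has no transition family.
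\end{proof}

\end{document}
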